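# Optimal Attention Management with Many Issues

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal informs an agent who faces many independent decisions, pays a Shannon cost of attention, and may garble whatever he is told. We characterize the outcomes she can induce as the number of decisions grows. With finitely many actions and a mild regularity condition, or with quadratic loss, these outcomes form a convex set described by obedience and one inequality. The set is the same whether the agent pays to learn the state or the message. A benevolent principal strictly improves on full disclosure whenever the agent gains from paying any attention. We solve the Gaussian case explicitly. With quadratic loss, cheap attention, and any prior of finite variance and differential entropy, optimal disclosure divides mean squared error by $e$. In a single high-dimensional decision, rounding the state to a lattice nearly attains this factor.

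## 1. Introduction

Using information takes effort, so people leave some of it unused. An adviser who wants them to decide well must consider what they will attend to, as well as what is useful. Lipnowski, Mathevet, and Wei (2020) formalized this problem as *attention management*: a principal chooses an experiment, and an agent chooses a costly garbling of it. They showed that full disclosure is always optimal with two states, but can fail once there are several issues to trade off.

In a sequel, Lipnowski, Mathevet, and Wei (2022) asked what the principal should disclose instead. They found the answer for three states, quadratic loss, and a quadratic attention cost. Larger problems are difficult because a policy must withstand every garbling.

This paper solves the problem when the issues are many, under the Shannon cost that is standard in rational inattention. The agent faces $n$ independent copies of a decision problem, which may have any finite action set or quadratic loss. The principal need not be benevolent. Theorem 1 shows that, as $n$ grows, she can induce exactly those distributions of a state $\theta$ and an action $X$ that are obedient and satisfy

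$$
\kappa I(\theta;X)\ \le\ \min_{Y}\Big\{\mathbb E\big[u(X,\theta)-u(Y,\theta)\big]+\kappa I(X;Y)\Big\}.
$$

Here $u$ is the agent's payoff, $\kappa$ is the price of attention, $I$ is mutual information, and $Y$ ranges over garblings of $X$. The constraint is convex and involves only one issue. The principal implements its solutions by bundling: she announces a list of complete plans of action and reports which one to follow.

The gain from bundling is both general and large. A benevolent principal strictly improves on full disclosure whenever the agent gains from paying any attention (Proposition 1). Take a student who earns a point for each correct answer on a true-or-false exam, with a uniform prior and $\kappa=1$. If all the answers are available for study, he gets 26.9% of them wrong. With one question, no policy does better. With many questions, the optimal policy lowers his error rate to 13.3%.

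With quadratic loss we can say more. Proposition 2 solves the Gaussian case. Theorem 2 shows that, when attention is cheap, optimal disclosure divides mean squared error by $e$ for every prior with finite variance and differential entropy. This gain does not depend on replication or independence. In a single decision with a $d$-dimensional state, rounding to a suitable lattice multiplies the error by at most $1/e+O((\log d)/d)$. Rounding lowers the error by more than 5% even when $d=1$.

**Related Literature.** The model joins Bayesian persuasion (Kamenica and Gentzkow 2011) and rational inattention (Sims 2003; Matějka and McKay 2015). Besides the two papers above, the closest is Bloedel and Segal (2021). Their agent pays for information about the principal's message, whereas in attention management he pays for information about the state. They characterize optimal disclosure with two actions. We cover both costs and show that they give the same answer when issues are many. Wei (2021) and Dall'Ara (2025) study persuasion of an inattentive receiver with a binary choice, and Szalay (2005) shows that removing options can encourage learning.

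Linking decisions to relax incentive constraints is the theme of Jackson and Sonnenschein (2007). Le Treust and Tomala (2019) link persuasion problems through an exogenous noisy channel. We follow them in using random codes and in controlling the beliefs that a code induces. In our problem the agent chooses the channel after seeing the code, so the code must work against all channels at once. The property that makes this possible is due to Schieler and Cuff (2016), who study secrecy: below the rate of a random codebook, a codeword is as hard to compress as an independent sequence. Lemma 4 contains a version of their argument suited to our setting. The proof of Theorem 2 borrows estimates from Linder and Zamir (1994), Atalik, Köse, and Gastpar (2021), and Ordentlich (2025).

## 2. The Model

An **issue** consists of a state space $\Theta$, a prior $\mu$, an action set $A$, and a material payoff $u(a,\theta)$ for the agent. The principal's payoff is $v(a,\theta)$, and she is **benevolent** if $v=u$. We allow two kinds of issue.

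- In a **finite-action** issue, $A$ is finite, $\Theta$ is a standard Borel space, and $u,v$ are bounded and measurable.
- In a **quadratic** issue, $\Theta=A=\mathbb R^d$, $u(a,\theta)=-|a-\theta|^2$, and $\mu$ has finite second moments. The function $v$ is continuous with at most quadratic growth.

One issue may itself consist of several dissimilar or correlated decisions. The agent faces $n$ issues, with states $\boldsymbol\theta=(\theta_1,\dots,\theta_n)$ drawn independently from $\mu$. Play proceeds in three steps.

- The principal commits to an **experiment**, a kernel from $\boldsymbol\theta$ to a message $M$ in a standard Borel space.
- Knowing the experiment, the agent chooses a **response**, a kernel from $M$ to actions $\mathbf Y\in A^n$.
- States, message, and actions are drawn.

A response combines the agent's garbling and his decision rule, since he never gains from distinguishing signals that lead to the same actions. He maximizes $\sum_i\mathbb E\,u(Y_i,\theta_i)$ minus an attention cost. This is either the **state cost** $\kappa I(\boldsymbol\theta;\mathbf Y)$ or the **message cost** $\kappa I(M;\mathbf Y)$, where $\kappa>0$ and logarithms are natural. The state cost gives the model of Lipnowski, Mathevet, and Wei (2020) with Shannon entropy. The message cost is that of Bloedel and Segal (2021). All our results hold under either cost. The two coincide if $M$ is a function of $\boldsymbol\theta$, in which case we call the experiment a **partition**.

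The **outcome** of play is the law of $(\theta_J,Y_J)$, where $J$ is an independent, uniformly drawn issue. For a law $P$ of a pair $(\theta,X)$, write

$$
U(P)=\mathbb E\,u(X,\theta),\qquad V(P)=\mathbb E\,v(X,\theta),\qquad I(P)=I(\theta;X).
$$

Let $\mathcal P$ be the set of laws with $\theta\sim\mu$ for which $U$ and $I$ are finite. Convergence in $\mathcal P$ means convergence in total variation for finite-action issues, and in the quadratic Wasserstein distance for quadratic issues. In both cases $U$ and $V$ are continuous. The principal's value $V_n$ is the supremum of $V$ over the outcomes of all experiments and best responses to them.

Under full disclosure and under no disclosure of a single issue, the agent obtains

$$
W^F=\max_{P\in\mathcal P}\ \{U(P)-\kappa I(P)\},\qquad W^0=\max_{a\in A}\ \mathbb E\,u(a,\theta). \tag{1}
$$

Call a maximizer in the first problem a **full-disclosure solution**, and call the issue **responsive** if $W^F>W^0$. The following facts are standard. All proofs are in the Appendix.

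**Lemma 1.** Full-disclosure solutions exist, and one of them maximizes $U$ among them. Each has the logit form

$$
P(dx\mid\theta)\propto e^{u(x,\theta)/\kappa}\,q(dx), \tag{2}
$$

where $q$ is its action marginal. For every $n$, each finite or countable partition has a best response.

Finally, a finite-action issue is **regular** if every action that is optimal at some belief is uniquely optimal at some belief. Beliefs here are probability measures with bounded density relative to $\mu$. With finitely many states, generic payoffs are regular. All quadratic issues count as regular.

## 3. Bundling Issues

We first define a constraint on the outcome of a single issue. We then show that, apart from obedience, it is the only constraint the principal faces when issues are many.

### 3.1 Following and Skimming

Fix $P\in\mathcal P$ and view $X$ as a recommendation. The **regret** from taking $y$ when $x$ is recommended is

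$$
r(x,y)=\mathbb E\big[u(x,\theta)-u(y,\theta)\mid X=x\big].
$$

The outcome $P$ is **obedient** if $r(X,\cdot)\ge0$ almost surely. In a quadratic issue, obedience means that $X=\mathbb E[\theta\mid X]$, and then $r(x,y)=|x-y|^2$.

Following the recommendation costs $\kappa I(P)$. Suppose the agent could instead *skim* it: he passes $X$ through a kernel $K$, takes the resulting action $Y$, and pays for what he learns about $X$. The least total cost of skimming, including mistakes, is

$$
L(P)=\inf_K\Big\{\mathbb E\big[u(X,\theta)-u(Y,\theta)\big]+\kappa I(X;Y)\Big\}. \tag{3}
$$

Define the **slack** $S(P)=L(P)-\kappa I(P)$, and let

$$
\mathcal C=\{P\in\mathcal P:\ P\text{ is obedient and }S(P)\ge0\}.
$$

**Lemma 2.** The function $S$ is finite and concave on $\mathcal P$, and $\mathcal C$ is closed and convex. If the issue is responsive, every full-disclosure solution is obedient and has strictly positive slack.

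The slack arises because (3) charges for $I(X;Y)$, which exceeds $I(\theta;Y)$ by $I(X;Y\mid\theta)$. With one issue and the state cost, the agent would not pay this difference, since it concerns only the noise in the recommendation. Bundling makes him pay it. When the whole plan is a function of all the states, what looks like noise on one issue is information about the others.

### 3.2 The Principal's Program

**Theorem 1.** Under either attention cost, the following hold.

1. For every $n$, every best response to every experiment has its outcome in $\mathcal C$.
2. Suppose the issue is responsive, and let $P\in\mathcal C$. There are finite partitions of $\Theta^n$, $n=1,2,\dots$, such that the outcomes $P_n$ of any best responses to them satisfy $U(P_n)\to U(P)$. If the issue is regular, they also satisfy $P_n\to P$.
3. Suppose the issue is not responsive. For every $n$, each $P\in\mathcal C$ is the outcome of a best response to full disclosure.

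Thus, for a regular issue, $\mathcal C$ is exactly the set of limits of attainable outcomes. Part 2 does not require the agent to break ties in the principal's favor. The principal's value follows at once.

**Corollary 1.** If the principal is benevolent or the issue is regular, then

$$
\lim_{n\to\infty}V_n=\sup_nV_n=V^*:=\sup_{P\in\mathcal C}V(P). \tag{4}
$$

With finitely many states and actions, (4) is a convex program in $|\Theta||A|$ variables. Lipnowski, Mathevet, and Wei (2022, Proposition 1) describe incentives in their model by comparing marginal cost and benefit between consecutive messages. With many issues, one comparison of totals takes the place of these local comparisons.

To implement $P$, the principal draws about $e^{nI(P)}$ plans at random from the action marginal of $P$ and publishes the list. She commits to reporting a plan that fits the realized states. The list is short enough that identifying the plan costs only about $\kappa I(P)$ per issue. Its plans are also scattered, so knowing the list is of little help to an agent who wants only a rough idea of the plan. Such an agent bears about $L(P)$ per issue. Attention becomes essentially all or nothing, and when the slack is positive the agent chooses all.

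### 3.3 Implications for a Benevolent Principal

**Proposition 1.** Let the principal be benevolent.

1. Dropping obedience from (4) does not change its value.
2. If the issue is responsive, $V^*$ exceeds her best payoff under full disclosure, which does not depend on $n$. Otherwise full disclosure is optimal for every $n$.
3. Suppose the issue is responsive and $\Theta,A$ are finite. If a solution $P$ of (4) does not maximize $U$ over all of $\mathcal P$, then $S(P)=0$ and
$$
P(x\mid\theta)\ \propto\ b(x)\exp\left\{\frac{(1+\gamma)\,u(x,\theta)-\sum_yK(y\mid x)\,u(y,\theta)}{\kappa}\right\} \tag{5}
$$
for some $\gamma>0$, weights $b\ge0$, and kernel $K$ attaining $L(P)$.

Compare (5) with the agent's own rule (2). The principal scales up the payoff of each recommendation and subtracts the payoff that a skimming agent would get from it. Other things equal, she favors $x$ in states where misreading $x$ would be costly.

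For the exam in the Introduction, let $\Theta=A=\{0,1\}$, let $\mu$ be uniform, and let $u(a,\theta)=\mathbf 1\{a=\theta\}$. By concavity, some symmetric outcome is optimal. If its error rate is $\varepsilon\le1/2$, the regret from switching actions is $1-2\varepsilon$. The condition $S\ge0$ then reads

$$
-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)\ \ge\ \log\big(1+e^{-(1-2\varepsilon)/\kappa}\big).
$$

At $\kappa=1$ the least solution is $\varepsilon\approx0.133$. Full disclosure gives $1/(1+e)\approx0.269$.

## 4. Optimal Attention Management: Quadratic Loss

In this section the issue is quadratic and the principal is benevolent. Let $D^*=-V^*$ be the least limiting mean squared error per issue, and let $D^F$ be the error of any full-disclosure solution. Put $\tau=\kappa/2$ and

$$
\psi(s)=\begin{cases}s&\text{if }s\le\tau,\\ \tau\,[1+\log(s/\tau)]&\text{if }s>\tau.\end{cases}
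$$

**Proposition 2.** If $\mu$ is Gaussian and its covariance matrix has eigenvalues $\sigma_1^2,\dots,\sigma_d^2>0$, then

$$
D^*=\min\Big\{\sum_jD_j:\ 0<D_j\le\sigma_j^2,\ \ \sum_j\tau\log\frac{\sigma_j^2}{D_j}\le\sum_j\psi(\sigma_j^2-D_j)\Big\}. \tag{6}
$$

In particular, for a standard normal state:

1. If $\tau\le1-1/e$, then $D^*=\tfrac12\big(1-\sqrt{1-4\tau/e}\,\big)$.
2. If $1-1/e<\tau<1$, then $D^*$ is the root in $(0,1)$ of $\tau\log(1/D)=1-D$.
3. If $\tau\ge1$, then $D^*=1$.

For the standard normal state, $D^F=\min\{\tau,1\}$. In the first regime, the principal is constrained by the agent's option to skim. In the second, his best alternative is to ignore her. She then does as well as if she could dictate his attention subject only to his participation. With several coordinates, (6) imposes a single budget, so slack on one coordinate can pay for attention to another.

In the first regime, $D^*/D^F\to1/e$ as attention becomes cheap. Our second theorem shows that this limit depends on neither normality nor, in high dimension, replication.

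For a full-rank lattice $\Lambda\subset\mathbb R^d$, let $Q$ be its Voronoi cell, the set of points at least as close to $0$ as to any other lattice point. Define

$$
c(\Lambda)=\frac2d\left[\frac1{|Q|}\int_Q|w|^2\,dw+\frac{\sum_{g\in\Lambda}|g|^2e^{-|g|^2}}{\sum_{g\in\Lambda}e^{-|g|^2}}\right].
$$

**Theorem 2.** Suppose $\mu$ has a density with finite differential entropy, and let $\kappa\to0$.

1. $D^F/(d\tau)\to1$ and $D^*/D^F\to1/e$.
2. Let $n=1$, and let the principal report the point of $\sqrt\kappa\,\Lambda$ nearest to $\theta$. Every best response has mean squared error at most $(c(\Lambda)+o(1))\,D^F$.

Moreover, $c(2\mathbb Z^d)<0.95$ for every $d$, and $\inf_\Lambda c(\Lambda)=1/e+O((\log d)/d)$ as $d\to\infty$.

By Corollary 1, no policy for any number of issues improves on the factor $1/e$. The rounding policy does not depend on the prior, and the coordinates of $\theta$ need not be independent. The first term in $c(\Lambda)$ is the rounding error that the principal introduces. The second is the error that the agent adds by confusing nearby reports. A coarser lattice raises the first and lowers the second. In particular, full disclosure is suboptimal for small $\kappa$ in the scalar Gaussian tracking problem of Sims (2003).

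## 5. Conclusion

With many issues and Shannon costs, information design for an inattentive agent reduces to a convex program for one issue. The principal bundles her recommendations so that partial attention is of little use. Her only constraint, beyond obedience, is that following them must cost the agent no more than skimming them. With quadratic loss and cheap attention, this divides error by $e$.

For a fixed number of issues, the program gives an upper bound and need not give the exact value. The partitions behind Theorem 1 are obtained by random selection and are exponentially large. Our arguments also rely on the Shannon cost, and do not cover the quadratic attention cost of Lipnowski, Mathevet, and Wei (2022).

## References

Atalik, Arda, Alper Köse, and Michael Gastpar. 2021. "Differential Entropy of the Conditional Expectation under Additive Gaussian Noise." arXiv:2106.04677.

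Bloedel, Alexander and Ilya Segal. 2021. "Persuading a Rationally Inattentive Agent." Working Paper.

Cover, Thomas and Joy Thomas. 2006. *Elements of Information Theory*. 2nd ed. Wiley.

Csiszár, Imre. 1974. "On an Extremum Problem of Information Theory." *Studia Scientiarum Mathematicarum Hungarica* 9:57–71.

Dall'Ara, Pietro. 2025. "Persuading an Inattentive and Privately Informed Receiver." CSEF Working Paper 766.

Jackson, Matthew and Hugo Sonnenschein. 2007. "Overcoming Incentive Constraints by Linking Decisions." *Econometrica* 75 (1):241–257.

Kamenica, Emir and Matthew Gentzkow. 2011. "Bayesian Persuasion." *American Economic Review* 101 (6):2590–2615.

Le Treust, Maël and Tristan Tomala. 2019. "Persuasion with Limited Communication Capacity." *Journal of Economic Theory* 184:104940.

Linder, Tamás and Ram Zamir. 1994. "On the Asymptotic Tightness of the Shannon Lower Bound." *IEEE Transactions on Information Theory* 40 (6):2026–2031.

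Lipnowski, Elliot, Laurent Mathevet, and Dong Wei. 2020. "Attention Management." *American Economic Review: Insights* 2 (1):17–32.

Lipnowski, Elliot, Laurent Mathevet, and Dong Wei. 2022. "Optimal Attention Management: A Tractable Framework." *Games and Economic Behavior* 133:170–180. arXiv:2006.07729.

Matějka, Filip and Alisdair McKay. 2015. "Rational Inattention to Discrete Choices: A New Foundation for the Multinomial Logit Model." *American Economic Review* 105 (1):272–298.

Ordentlich, Or. 2025. "The Voronoi Spherical CDF for Lattices and Linear Codes: New Bounds for Quantization and Coding." arXiv:2506.19791.

Schieler, Curt and Paul Cuff. 2016. "The Henchman Problem: Measuring Secrecy by the Minimum Distortion in a List." *IEEE Transactions on Information Theory* 62 (6):3436–3450.

Siegel, Carl Ludwig. 1945. "A Mean Value Theorem in Geometry of Numbers." *Annals of Mathematics* 46 (2):340–347.

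Sims, Christopher. 2003. "Implications of Rational Inattention." *Journal of Monetary Economics* 50 (3):665–690.

Szalay, Dezsö. 2005. "The Economics of Clear Advice and Extreme Options." *Review of Economic Studies* 72 (4):1173–1198.

Wei, Dong. 2021. "Persuasion under Costly Learning." *Journal of Mathematical Economics* 94:102451.

## A. Appendix

We write $H$ for entropy, $h$ for differential entropy, and $\mathrm{KL}$ for relative entropy, and we use their textbook properties (Cover and Thomas 2006). One of these is Gibbs' inequality: if $M$ is discrete and $\sum_ke^{-\phi(k,y)}\le z$ for all $y$, then

$$
H(M\mid Y)\le\mathbb E\,\phi(M,Y)+\log z. \tag{7}
$$

For vectors of states and actions, $u$ and $r$ denote sums over the issues.

### A.1 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* We have $I(P)=\min_q\mathrm{KL}(P\,\|\,\mu\otimes q)$, with the minimum at the action marginal. For fixed $q$, the law $P_q$ defined by (2) uniquely maximizes $U(P)-\kappa\,\mathrm{KL}(P\,\|\,\mu\otimes q)$. Hence every solution has the form (2).

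The value at $P_q$ is $\kappa\,\mathbb E\log\int e^{u(x,\theta)/\kappa}q(dx)$. If $A$ is finite, the solutions are the laws $P_q$ for which $q$ maximizes this continuous function. They form a nonempty compact set, on which $U$ attains its maximum. In a quadratic issue, the laws with $U-\kappa I\ge W^0$ have bounded second moments and so are tight. Both $U$ and $-I$ are weakly upper semicontinuous, which gives the same conclusion.

Responding to a countable partition is itself a full-disclosure problem. Its state is $M$ in the finite-action case. In the quadratic case its state can be taken to be $\mathbb E[\boldsymbol\theta\mid M]$, since conditioning further on $M$ can only add cost. ∎

*Proof of Lemma 2.* Constant kernels and the upper bound on $u$ give

$$
U(P)-\sup u\le L(P)\le U(P)-W^0, \tag{8}
$$

so $S$ is finite. For fixed $K$, the expectation in (3) is affine in $P$ and $I(X;Y)$ is concave in $P$. Thus $L$ is concave. Since the state marginal is fixed, $I(P)$ is convex, so $S$ is concave. Obedience is a family of linear conditions. Hence $\mathcal C$ is convex.

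With finite actions, $I$ and $L$ are continuous in total variation, so $\mathcal C$ is closed. In a quadratic issue, obedience says that $\mathbb E[(\theta-X)\phi(X)]=0$ for all bounded continuous $\phi$. This is a closed condition, and $I$ is lower semicontinuous. It remains to check that $L$ is continuous on obedient outcomes.

Couple the recommendations $X,X'$ of obedient outcomes $P,P'$. If $Y$ is generated from $X$, then $I(X';Y)\le I(X;Y)$ and $\|X'-Y\|_2\le\|X-Y\|_2+\|X-X'\|_2$. Together with the symmetric statement, this gives

$$
\big|\sqrt{L(P)}-\sqrt{L(P')}\big|\le\|X-X'\|_2. \tag{9}
$$

Now let the issue be responsive and let $P$ be a full-disclosure solution. It is obedient, because replacing $X$ by a function of $X$ does not raise $I$. Problem (3) is then a full-disclosure problem with state $X$ and payoff $-r$. By Lemma 1, some $K$ attains $L(P)$. Since $I(X;Y)=I(\theta;Y)+I(X;Y\mid\theta)$,

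$$
S(P)=\Big[W^F-\big(\mathbb E\,u(Y,\theta)-\kappa I(\theta;Y)\big)\Big]+\kappa I(X;Y\mid\theta).
$$

Both terms are nonnegative. Suppose the second is zero. Then $K(\cdot\mid x)$ equals the law of $Y$ given $\theta$ for $P$-almost every $(\theta,x)$. By (2), this holds for $\mu\otimes q$-almost every $(\theta,x)$. So $K(\cdot\mid x)$ is almost surely constant, and $Y$ is independent of $\theta$. The first term is then at least $W^F-W^0>0$. ∎

### A.2 Proof of Theorem 1

*Proof of parts 1 and 3.* Let $\mathbf X$ be a best response, with outcome $P$. It earns at least $nW^0$, so its material payoff and its cost are finite. Independence of the states and convexity of $I$ give

$$
I(M;\mathbf X)\ge I(\boldsymbol\theta;\mathbf X)\ge\sum_iI(\theta_i;X_i)\ge nI(P).
$$

Thus $P\in\mathcal P$, and under either cost

$$
\text{the agent's payoff}\ \le\ n\,[U(P)-\kappa I(P)]. \tag{10}
$$

Applying one map $A\to A$ to every coordinate of $\mathbf X$ raises neither cost. It therefore cannot raise the material payoff, so $P$ is obedient.

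The agent could also pass each $X_i$ independently through a kernel $K$ to obtain $\mathbf Y$. Either cost of this response is at most $\kappa I(\mathbf X;\mathbf Y)$, and

$$
I(\mathbf X;\mathbf Y)\le\sum_i\mathbb E\,\mathrm{KL}\big(K(\cdot\mid X_i)\,\|\,\mathrm{law}(Y_J)\big)=nI(X_J;Y_J).
$$

Comparing its payoff with (10) gives $U(P)-\kappa I(P)\ge\mathbb E\,u(Y_J,\theta_J)-\kappa I(X_J;Y_J)$. As $K$ is arbitrary, $S(P)\ge0$. This proves part 1.

For part 3, let $P\in\mathcal C$. By (8), $U(P)-\kappa I(P)\ge W^0=W^F$. Under full disclosure, using $P$ independently on each issue earns $nW^F$. By (10), no response earns more. ∎

Part 2 takes three lemmas. In all three, $P$ is obedient, has $S(P)>0$, and recommends only finitely many actions. Let $B$ be the set of these actions, $p(x)>0$ their probabilities, and $\nu_x$ the law of $\theta$ given $X=x$. Write $I=I(P)$, and fix $\lambda>\kappa$ such that $\lambda I<L(P)$.

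The first lemma is an instance of rate-distortion duality (Csiszár 1974).

**Lemma 3.** There is a function $t:B\to\mathbb R$ such that $\sum_xp(x)t(x)>I$ and

$$
\sum_{x\in B}p(x)\,e^{t(x)-r(x,y)/\lambda}\le1\qquad\text{for all }y\in A. \tag{11}
$$

*Proof.* Let $\mathcal Z\subseteq[0,1]^B$ be the closed convex hull of the vectors $(e^{-r(x,y)/\lambda})_{x\in B}$, $y\in A$. Let $z^*$ maximize $\sum_xp(x)\log z(x)$ on $\mathcal Z$. Its coordinates are positive. Set $t=-\log z^*$. The first-order condition in the direction of the vector indexed by $y$ is (11).

For a finitely supported distribution $q$ on $A$, put $z_q(x)=\sum_yq(y)e^{-r(x,y)/\lambda}$. The kernel $K(y\mid x)=q(y)e^{-r(x,y)/\lambda}/z_q(x)$ gives

$$
L(P)\le\mathbb E\,r(X,Y)+\lambda\,\mathbb E\,\mathrm{KL}\big(K(\cdot\mid X)\,\|\,q\big)=-\lambda\sum_xp(x)\log z_q(x).
$$

Letting $z_q\to z^*$ yields $\lambda\sum_xp(x)t(x)\ge L(P)>\lambda I$. ∎

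**Lemma 4.** There is a constant $C$ and, for each large $n$, a finite partition with a plan $\mathbf x^k\in B^n$ attached to each message $k$, such that:

(i) the law of $x^M_J$ converges to $p$;

(ii) $\epsilon_n:=\mathbb E\,\big\|\mathrm{law}(\theta_J\mid M,J)-\nu_{x^M_J}\big\|_{TV}\to0$;

(iii) $\sum_ke^{-r(\mathbf x^k,\mathbf y)/\lambda}\le Cn^2$ for every $\mathbf y\in A^n$.

*Proof.* Let $\delta=n^{-1/3}$ and $\ell(\mathbf x,\boldsymbol\theta)=\prod_i\frac{d\nu_{x_i}}{d\mu}(\theta_i)$. Call $\mathbf x\in B^n$ *typical* if the frequency of each $x\in B$ in it is within $\delta$ of $p(x)$. Say that $\mathbf x$ *fits* $\boldsymbol\theta$ if it is typical and $|\log\ell(\mathbf x,\boldsymbol\theta)-nI|\le n\delta$.

Since $d\nu_x/d\mu\le1/p(x)$, the variable $\log\frac{d\nu_X}{d\mu}(\theta)$ has finite variance under $P$. Its mean is $I$. By Chebyshev's inequality, a pair drawn from $P^{\otimes n}$ fits with probability tending to one.

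Draw $N=\lceil e^{n(I+2\delta)}\rceil$ plans $\mathbf x^1,\dots,\mathbf x^N$ independently from $p^{\otimes n}$. Let $M$ be the index of the first plan that fits $\boldsymbol\theta$. If none fits, let $M=0$, and attach any plan $\mathbf x^0\in B^n$ to this message. Discard the indices $k\ge1$ of atypical plans, which are never sent. Given the list, let $\pi_k$ be the probability of message $k$.

*Step 1: some plan usually fits.* Let

$$
\alpha(\boldsymbol\theta)=\sum_{\mathbf x\text{ fits }\boldsymbol\theta}p^{\otimes n}(\mathbf x)\,\ell(\mathbf x,\boldsymbol\theta).
$$

This is the conditional probability of a fit under $P^{\otimes n}$, so $\alpha\in[0,1]$ and $\mathbb E\alpha\to1$. A random plan fits $\boldsymbol\theta$ with probability at least $\alpha e^{-n(I+\delta)}$. The probability that no plan fits is therefore at most

$$
\exp(-\alpha e^{n\delta})\le1-\alpha+\exp(-e^{n\delta}),
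$$

where the inequality uses convexity in $\alpha$. Hence the mean of $\pi_0$ over lists tends to zero.

*Step 2: the plans are scattered.* Let $\Sigma(\mathbf y)$ be the sum of $e^{-r(\mathbf x^k,\mathbf y)/\lambda}$ over the typical plans with $k\ge1$. For large $n$, Lemma 3 implies that every typical $\mathbf x$ has $\sum_it(x_i)\ge\log N$. Multiplying (11) over the coordinates gives

$$
\sum_{\mathbf x\text{ typical}}p^{\otimes n}(\mathbf x)\,e^{-r(\mathbf x,\mathbf y)/\lambda}\le1/N.
$$

So $\Sigma(\mathbf y)$ is a sum of $N$ independent variables in $[0,1]$, each with mean at most $1/N$. It follows that $\mathbb E\,e^{\Sigma(\mathbf y)}\le(1+(e-1)/N)^N\le e^2$, and

$$
\Pr\big(\Sigma(\mathbf y)>n^2\big)\le e^{2-n^2}.
$$

If $A$ is finite, a union bound over $A^n$ shows that $\sup_{\mathbf y}\Sigma(\mathbf y)\le n^2$ with probability tending to one.

In a quadratic issue, take a $(1/n)$-net of the convex hull of $B$ with $O(n^d)$ points, and apply the union bound to its $n$-th power. Projecting each $y_i$ onto the hull weakly lowers every $r(\mathbf x^k,\mathbf y)$. Moving each coordinate to the net then changes it by at most $2\operatorname{diam}B$. Thus $\sup_{\mathbf y}\Sigma(\mathbf y)\le e^{2\operatorname{diam}(B)/\lambda}n^2$ with probability tending to one.

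Message $0$ adds at most one to the sum. By Markov's inequality, we can therefore fix lists for which (iii) holds and $\pi_0\to0$. Typicality then gives (i).

*Step 3: beliefs are close to their targets.* For $k\ge1$ with $\pi_k>0$, let $\mu^k$ be the posterior of $\boldsymbol\theta$ after message $k$. On $\{M=k\}$, its density relative to $\bigotimes_i\nu_{x^k_i}$ is $1/(\pi_k\,\ell(\mathbf x^k,\boldsymbol\theta))$. This is at most $e^{-n(I-\delta)}/\pi_k$. Summing over these messages,

$$
\sum_k\pi_k\,\mathrm{KL}\Big(\mu^k\,\Big\|\,\bigotimes_i\nu_{x^k_i}\Big)\le\sum_k\pi_k\log\frac1{N\pi_k}+\log N-n(I-\delta)\le3n\delta+2.
$$

The last step uses $\log w\le w$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Pinsker's and Jensen's inequalities now give

$$
\epsilon_n\le\pi_0+\sqrt{(3n\delta+2)/(2n)}\to0.\qquad∎
$$

**Lemma 5.** The outcomes $P_n$ of best responses to these partitions satisfy $U(P_n)\to U(P)$. They satisfy $P_n\to P$ if the issue is quadratic, or if $A$ is finite and $r(x,y)>0$ for all $x\in B$ and $y\ne x$. Convergence is uniform over best responses.

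*Proof.* Let $\mathbf Y$ be a best response, and put $\rho=\mathbb E\,r(\mathbf x^M,\mathbf Y)$, which is finite. Because $M$ is a function of $\boldsymbol\theta$, either cost of $\mathbf Y$ equals $\kappa[H(M)-H(M\mid\mathbf Y)]$. Following the plan $\mathbf x^M$ costs at most $\kappa H(M)$. Optimality of $\mathbf Y$, together with (7) and (iii), gives

$$
\mathbb E\big[u(\mathbf x^M,\boldsymbol\theta)-u(\mathbf Y,\boldsymbol\theta)\big]\le\kappa H(M\mid\mathbf Y)\le\frac\kappa\lambda\,\rho+\kappa\log(Cn^2). \tag{12}
$$

We will also use two further facts. First, $\mathbf Y$ and $\boldsymbol\theta$ are independent given $M$. Second, by (i) and (ii), the law of $(\theta_J,x^M_J)$ converges to $P$ in total variation.

*Finite actions.* By the first fact and (ii), the left side of (12) is within $4n\epsilon_n\sup|u|$ of $\rho$. Since $\kappa<\lambda$, it follows that $\rho/n\to0$. The left side of (12) is then $o(n)$, so $U(P_n)\to U(P)$ by the second fact. If all regrets from deviating are positive, $\rho/n\to0$ implies $\Pr(Y_J\ne x^M_J)\to0$. Hence $P_n\to P$.

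*Quadratic loss.* We claim that

$$
\eta_n:=\big\|\mathbb E[\theta_J\mid M,J]-x^M_J\big\|_2\to0.
$$

Recall that $x$ is the mean of $\nu_x$. Truncating the state at radius $R$ gives

$$
\eta_n\le\big\|\theta\,\mathbf 1\{|\theta|>R\}\big\|_2+2R\sqrt{\epsilon_n}+\max_{x\in B}\int_{|\theta|>R}|\theta|\,d\nu_x.
$$

The claim follows by letting $n\to\infty$ and then $R\to\infty$. By the first fact and the Cauchy–Schwarz inequality, the left side of (12) equals

$$
\rho+2\,\mathbb E\big\langle\mathbf Y-\mathbf x^M,\ \mathbf x^M-\mathbb E[\boldsymbol\theta\mid M]\big\rangle\ \ge\ \rho-2\eta_n\sqrt{n\rho}.
$$

So again $\rho/n=\mathbb E|Y_J-x^M_J|^2\to0$. The second moments of $(\theta_J,x^M_J)$ converge, since $\theta_J\sim\mu$ and $B$ is finite. Its law therefore converges to $P$ in Wasserstein distance, and so does $P_n$.

None of these bounds depends on the best response chosen. ∎

*Proof of part 2.* Let $P\in\mathcal C$. By Lemma 2, mixing $P$ with a small weight on a full-disclosure solution gives an obedient outcome $P'$, arbitrarily close to $P$, with $S(P')>0$. We now approximate $P'$ by outcomes to which Lemma 5 applies.

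In a quadratic issue, replace the recommendation $X$ of $P'$ by $\mathbb E[X\mid\mathcal F_j]$, where the finite $\sigma$-fields $\mathcal F_j$ increase to $\sigma(X)$. These recommendations are obedient, carry no more information about $\theta$, and converge to $X$ in $L^2$. By (9), their slack is eventually positive.

In a finite-action issue, Lemma 5 applies to $P'$ directly for the conclusion about $U$. Suppose the issue is also regular. Let $A^*$ be the set of actions that are optimal at some belief. For each $a\in A^*$, choose a belief $\nu^a$ at which $a$ is uniquely optimal. For small $\zeta>0$, there is a belief $\nu^0$ such that

$$
\mu=\zeta\sum_{a\in A^*}\nu^a+(1-\zeta|A^*|)\,\nu^0.
$$

Recommend $a$ at $\nu^a$, and recommend an optimal action at $\nu^0$. In the resulting outcome, every $a\in A^*$ is recommended and is uniquely optimal when recommended. Mix a small weight of this outcome into $P'$, whose recommendations all lie in $A^*$. All regrets from deviating become positive, and the slack stays positive by concavity.

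In each case we obtain outcomes $P^j\to P$ to which the relevant conclusion of Lemma 5 applies. For $n$ issues, use the partition built for $P^{j(n)}$, where $j(n)\to\infty$ sufficiently slowly. ∎

### A.3 Proof of Proposition 1

*Part 1.* Suppose $S(P)\ge0$. Replace $X$ by an action $\phi(X)$ that is optimal given $X$. The new outcome is obedient, with weakly higher $U$ and weakly lower $I$. Any kernel applied to $\phi(X)$ is also a kernel applied to $X$, with the same mutual information. So $L$ weakly rises, and the new outcome lies in $\mathcal C$.

*Part 2.* Let $P^F$ maximize $U$ among full-disclosure solutions. Under full disclosure of $n$ issues the agent can earn $nW^F$. By (10), the outcomes of his best responses are exactly the full-disclosure solutions. The principal's best payoff is thus $U(P^F)$. If the issue is not responsive, Theorem 1 shows that this payoff is optimal.

Suppose it is responsive. Then $P^F$ does not almost surely take an action that is optimal in the realized state. If it did, (2) would imply that a single action is optimal in almost every state, giving $W^0=W^F$. Hence some $P'\in\mathcal P$ has $U(P')>U(P^F)$. With finite actions, take a best action in each state. With quadratic loss, take a fine finite quantization of the state. By Lemma 2, mixing a small weight of $P'$ into $P^F$ raises $U$ and keeps the slack positive. Now apply part 1.

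*Part 3.* By part 1, $P$ maximizes $U$ on $\mathcal P$ subject to $S\ge0$. Lemma 2 supplies Slater's condition. So $P$ maximizes $U+\beta S$ on $\mathcal P$ for some $\beta\ge0$ with $\beta S(P)=0$. By hypothesis $\beta\ne0$, and hence $S(P)=0$. Put $\gamma=1/\beta$.

Write $S(P')=\min_KF(P',K)$, where $F$ is the expression in braces in (3) minus $\kappa I(P')$. The function $F$ is continuous, concave in $P'$, and convex in $K$. By the minimax theorem, there is a $K$ such that $(P,K)$ is a saddle point of $\gamma U+F$. In particular, $K$ attains $L(P)$.

Among outcomes with the same action marginal $p$ as $P$, the term $I(X;Y)$ is constant. So $P$ maximizes $\mathbb E\,w(X,\theta)-\kappa\,\mathrm{KL}(P'\,\|\,\mu\otimes p)$ over laws $P'$ with marginals $\mu$ and $p$, where $w$ is the numerator in the exponent of (5). Entropy has infinite slope at zero, so $P$ is positive on the support of $\mu\otimes p$. The first-order conditions give (5). ∎

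### A.4 Proof of Proposition 2

After a translation and a rotation, the coordinates of $\theta$ are independent $N(0,\sigma_j^2)$ variables. Take $P\in\mathcal C$, and let $D_j$ be its mean squared error in coordinate $j$. By obedience, coordinate $j$ of $X$ has mean zero and variance $s_j=\sigma_j^2-D_j$. The Gaussian rate-distortion formula (Cover and Thomas 2006, Section 10.3) gives

$$
\kappa I(P)\ge\sum_j\tau\log(\sigma_j^2/D_j).
$$

To bound $L(P)$, construct $Y$ coordinate by coordinate. If $s_j\le\tau$, set coordinate $j$ to zero. Otherwise multiply coordinate $j$ of $X$ by $1-\tau/s_j$ and add independent Gaussian noise of variance $\tau(1-\tau/s_j)$. This coordinate then has mean squared error $\tau$ and carries at most $\frac12\log(s_j/\tau)$ of information. Hence $L(P)\le\sum_j\psi(s_j)$, and the $D_j$ satisfy the constraint in (6).

Conversely, given such $D_j$, let $X$ and $\theta-X$ be independent centered Gaussian vectors with diagonal covariances $(s_j)$ and $(D_j)$. This outcome is obedient, and the same rate-distortion formula makes both bounds equalities. This proves (6).

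For a standard normal state, the constraint is $\phi(D):=\psi(1-D)+\tau\log D\ge0$. The function $\phi$ is concave, with $\phi(0+)=-\infty$, $\phi(1)=0$, and $\phi'(1)=\tau-1$. If $\tau\ge1$, then $\phi(D)=1-D+\tau\log D<0$ on $(0,1)$, so $D^*=1$.

If $\tau<1$, then $D^*$ is the unique zero of $\phi$ in $(0,1)$. It is at most $1-\tau$ exactly when $\phi(1-\tau)=\tau[1+\log(1-\tau)]\ge0$, that is, when $\tau\le1-1/e$. In that case $D^*$ is the smaller root of $D(1-D)=\tau/e$. Otherwise it solves $1-D+\tau\log D=0$. ∎

### A.5 Proof of Theorem 2

We use two standard facts. The first is Shannon's lower bound: if $\xi$ has finite differential entropy and $\mathbb E|\xi-\xi'|^2=D$, then

$$
I(\xi;\xi')\ge h(\xi)-\tfrac d2\log(2\pi eD/d). \tag{13}
$$

The second, used as in Linder and Zamir (1994), is that

$$
\|\xi-\theta\|_2\to0\quad\text{implies}\quad\limsup h(\xi)\le h(\theta). \tag{14}
$$

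It follows from convergence of second moments and lower semicontinuity of relative entropy with respect to a fixed Gaussian. Below, $Z$ is an independent standard Gaussian vector.

*Step 1: full disclosure.* By (14), the response $\theta+\sqrt\tau Z$ has error plus attention cost at most

$$
d\tau+\kappa\big[h(\theta)-\tfrac d2\log(2\pi e\tau)+o(1)\big]. \tag{15}
$$

Write $D^F=d\tau s$. Bounding the cost of the optimal response by (13) and comparing with (15) gives $s-1-\log s\le o(1)$. Hence $s\to1$.

*Step 2: no policy beats $1/e$.* Full-disclosure solutions lie in $\mathcal C$, so it suffices to consider $P\in\mathcal C$ with error $D\le D^F$. Use $Y=X+\sqrt\tau Z$ in (3). Since $\mathbb E|Y-\theta|^2\le D^F+d\tau\to0$, (14) shows that $L(P)$ is at most (15), uniformly over such $P$. Combining this with $\kappa I(P)\le L(P)$ and (13) gives

$$
\log(d\tau/D)\le1+o(1).
$$

*Step 3: $1/e$ is attained.* Fix $\varepsilon>0$. Let $s=(1+\varepsilon)\tau/e$, $T=\theta+\sqrt sZ$, and $X=\mathbb E[\theta\mid T]$. The resulting outcome $P$ is obedient, has error at most $ds$, and satisfies

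$$
I(P)\le I(\theta;T)=h(T)-\tfrac d2\log(2\pi es).
$$

We bound $h(X)$ by the argument of Atalik, Köse, and Gastpar (2021). Differentiating under the integral shows that $t\mapsto\mathbb E[\theta\mid T=t]$ has Jacobian $\mathrm{Cov}(\theta\mid T=t)/s$. This matrix is positive definite, so the map is injective. A change of variables and the Gaussian maximum-entropy bound give

$$
\begin{aligned}
h(X)&=h(T)+\mathbb E\log\det\big(\mathrm{Cov}(\theta\mid T)/s\big)\\
&\ge h(T)+2h(\theta\mid T)-d\log(2\pi es)=2h(\theta)-h(T).
\end{aligned}
$$

Applying (13) to $X$ and minimizing over the error gives $L(P)\ge\kappa[h(X)-\frac d2\log(2\pi\tau)]$. Therefore

$$
S(P)/\kappa\ge2\,[h(\theta)-h(T)]+\tfrac d2\log(1+\varepsilon).
$$

By (14), this is positive for small $\kappa$. So $D^*\le(1+\varepsilon)d\tau/e$ for small $\kappa$. Steps 1–3 prove part 1.

*Step 4: rounding.* Let $X$ be the reported point, and let $\xi=(\theta-X)/\sqrt\kappa\in Q$. Averaging the density of $\mu$ over each cell changes it by $o(1)$ in $L^1$. This is clear for continuous functions of compact support, and it extends to all densities because averaging is an $L^1$ contraction. Since $Q$ is bounded and symmetric,

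$$
\mathbb E|\xi|^2\to\frac1{|Q|}\int_Q|w|^2dw,\qquad\omega:=\big\|\mathbb E[\xi\mid X]\big\|_2\to0.
$$

For a response $Y$ with finite error, put $\rho=\mathbb E|Y-X|^2/\kappa$. Its error divided by $\kappa$ is within $2\omega\sqrt\rho$ of $\mathbb E|\xi|^2+\rho$. Its attention cost is $\kappa[H(X)-H(X\mid Y)]$, where $H(X)$ is finite because $X$ has finite second moments.

Let $\vartheta(\beta)=\sum_{g\in\Lambda}e^{-\beta|g|^2}$. Let $G$ be an independent lattice point with probabilities $e^{-|g|^2}/\vartheta(1)$. The response $Y'=X+\sqrt\kappa\,G$ has $\rho'=\mathbb E|G|^2$ and

$$
H(X\mid Y')=H(X)+H(G)-H(Y'),\qquad H(G)=\rho'+\log\vartheta(1).
$$

Let $\xi'$ be independent and uniform on $Q$. Then

$$
h(Y'+\sqrt\kappa\,\xi')=H(Y')+\log|\sqrt\kappa\,Q|,\qquad h(\theta)\le H(X)+\log|\sqrt\kappa\,Q|.
$$

So (14) gives $H(Y')-H(X)\le o(1)$. A best response $Y$ is at least as good as $Y'$, and hence

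$$
\rho-H(X\mid Y)\le-\log\vartheta(1)+2\omega\sqrt\rho+o(1).
$$

By Poisson summation, the periodic function $y\mapsto\sum_{g\in\Lambda}e^{-\beta|g-y|^2}$ has positive Fourier coefficients. It is therefore largest at $y=0$, and (7) gives $H(X\mid Y)\le\beta\rho+\log\vartheta(\beta)$. For $0<\beta<1$, it follows that $\rho$ stays bounded and

$$
\limsup_{\kappa\to0}\rho\le\frac{\log\vartheta(\beta)-\log\vartheta(1)}{1-\beta}.
$$

As $\beta\uparrow1$, the right side tends to $\mathbb E|G|^2$. Together with Step 1, this proves part 2.

*Step 5: good lattices.* Direct evaluation gives

$$
c(2\mathbb Z^d)=2\left[\frac13+\frac{\sum_{j\in\mathbb Z}4j^2e^{-4j^2}}{\sum_{j\in\mathbb Z}e^{-4j^2}}\right]=0.949\ldots
$$

Parts 1 and 2 and Corollary 1 imply that $c(\Lambda)\ge1/e$ for every $\Lambda$.

For the upper bound, let $d\ge3$. By Siegel's (1945) mean value theorem, for each $\Delta>0$ there is a random lattice with $|Q|=\Delta$ such that

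$$
\mathbb E\sum_{g\in\Lambda\setminus\{0\}}\phi(g)=\frac1\Delta\int_{\mathbb R^d}\phi
$$

for all nonnegative integrable $\phi$. Take $\Delta=d\pi^{d/2}$. Then $\mathbb E\sum_g|g|^2e^{-|g|^2}=1/2$. This bounds the mean of the second term in the brackets defining $c(\Lambda)$.

The following bound on the first term is due to Ordentlich (2025). Let $\mathcal B$ be the closed ball of radius $\sqrt t$ about the origin, and put

$$
b=\frac{|\mathcal B|}{\Delta}=\frac{t^{d/2}}{d\,\Gamma(1+d/2)}.
$$

Draw $w$ uniformly from the cell $Q$ of the random lattice, and let $N_t$ count the lattice points in $w+\mathcal B$. Then $\mathbb EN_t=b$, and Siegel's theorem gives

$$
\mathbb EN_t^2=\frac1\Delta\,\mathbb E\sum_{g\in\Lambda}|\mathcal B\cap(\mathcal B+g)|=b+b^2.
$$

By the Cauchy–Schwarz inequality, $\Pr(|w|^2>t)=\Pr(N_t=0)\le1/(1+b)$. Integrating over $t$ and applying Stirling's formula,

$$
\mathbb E\,c(\Lambda)\le\frac2d\,\big[d\,\Gamma(1+d/2)\big]^{2/d}\,\frac{2\pi/d}{\sin(2\pi/d)}+\frac1d=\frac1e+O\Big(\frac{\log d}d\Big).
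$$

Some lattice does at least as well as this average. ∎
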